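\documentclass[conference,10pt,final]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\MSO}{\textsf{MSO}\xspace}
\newcommand{\CMSO}{\textsf{CMSO}\xspace}
\newcommand{\FO}{\textsf{FO}\xspace}
\newcommand{\MSOSI}{\textsf{MSOSI}\xspace}
\newcommand{\nat}{\mathbb N}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\sepa}{\mathsf{sep}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\MM}{\mathcal M}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Regularity preserving set interpretations\\ and the monadic theory of automatic graphs}
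\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\MSO set interpretations (\MSOSI) describe structures whose elements are sets of positions of an input. Automatic structures are the case of a fixed input. An \MSOSI pulls first-order properties back to regular ones, but in general it does not do so for monadic properties. Filiot, Lhote and Reynier conjectured, and Colcombet, Lhote and Ohlmann proved, that it does when inputs and outputs are words given by their order.

We characterize this phenomenon when the outputs are arbitrary labelled graphs and the inputs are finite words, $\omega$-words or finite trees. An \MSOSI effectively pulls back all formulas of counting \MSO if and only if its outputs have bounded clique-width and it pulls back reachability along quantifier-free relations. Equivalently, it factors through an \MSOSI that outputs trees with their ancestor order.

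For linearly ordered outputs the condition on reachability always holds. Hence an \MSOSI with ordered outputs is effectively regularity preserving exactly when it has bounded clique-width, and an ordered automatic graph has a decidable \MSO theory exactly when it has bounded clique-width.
\end{abstract}

\begin{IEEEkeywords}
MSO, set interpretations, automatic structures, clique-width, transducers
\end{IEEEkeywords}

\section{Introduction}

\subsubsection{\MSOSI and the monadic theory of automatic structures}

An \MSO set interpretation (\MSOSI) \cite{CL07} defines an output structure whose elements are tuples of sets of input positions. When the input is fixed to be $(\nat,<)$ and the sets are finite, one obtains the automatic structures. A first-order quantifier over the output is a monadic quantifier over the input, which is why automatic structures have decidable \FO theories. A monadic quantifier over the output ranges over sets of sets, and in general it cannot be translated.

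B\'ar\'any \cite{Bar08} conjectured that automatic $\omega$-words nevertheless have decidable \MSO theories. He isolated the \emph{canonical} presentations, in which every \MSO definable relation is effectively regular. Filiot, Lhote and Reynier \cite{FLR25} conjectured that word-to-word \MSOSI are \emph{regularity preserving}, that is, that inverse images of regular languages are regular. They proved this for lexicographic transductions, and showed that the effective form of their conjecture implies B\'ar\'any's. Both conjectures were then proved by Colcombet, Lhote and Ohlmann \cite{CLO26}, who compile word-to-word \MSOSI into yield-Hennie machines and apply a theorem of Dartois, Nguy\~{\^e}n and Peyrat \cite{DNP26}.

\subsubsection{On order, successor and width}

These results concern outputs that are words, and they fail if the order of the output is replaced by its successor relation, although \MSO defines each from the other \cite{BKL19}. An order is not sufficient either, since ordered grids are automatic. Filiot et al.\ ask for a systematic treatment of \MSOSI with linearly ordered outputs. This leads to two questions.

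\begin{question}\label{q:ordered}
Which ordered automatic structures have a decidable \MSO theory, and which \MSOSI with ordered outputs are effectively regularity preserving?
\end{question}

\begin{question}\label{q:general}
Without assuming an order, which \MSOSI allow all monadic formulas to be pulled back?
\end{question}

\subsubsection{Contributions}

We answer both questions for \emph{graphs}, by which we mean structures with any finite number of unary and binary relations. Inputs are finite words, $\omega$-words or finite trees. Extending B\'ar\'any's terminology, we call an \MSOSI \emph{canonical} if it effectively pulls back every formula of counting \MSO (\CMSO) whose free variables are first-order.

Our main result (Theorem~\ref{thm:main}) says that there are only two obstructions:
\begin{quote}
\emph{An \MSOSI is canonical if and only if its outputs have bounded clique-width and it pulls back reachability along quantifier-free relations.}
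\end{quote}
A linear order removes the second obstruction, which explains the difference between order and successor. We obtain a dichotomy (Theorem~\ref{thm:ordered}) which, for a fixed input, reads:
\begin{quote}
\emph{An ordered automatic graph has a decidable \MSO theory if and only if it has bounded clique-width.}
\end{quote}
The order type is arbitrary, and set quantifiers range over all sets. The two conjectures above correspond to outputs whose only binary relation is an order that is finite or of type $\omega$. For outputs of bounded tree-width, we show that it suffices to pull back connectivity after the deletion of some vertices (Corollary~\ref{cor:tw}).

That bounded clique-width is necessary follows from a theorem of Courcelle and Oum \cite{CO07}. Our work lies in the sufficiency, which has two parts.

First, every \MSOSI that outputs trees of bounded degree with their ancestor order is canonical (Theorem~\ref{thm:trees}). We cut the input in two and show that only a bounded amount of information about an \MSO property crosses the cut. The Ramsey argument at its core is related to the domination lemma of \cite{BKL19}. The proof uses no machine model and does not rely on \cite{CLO26,DNP26}.

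Second, a graph of bounded clique-width has a decomposition of bounded width that is \emph{first-order} definable from reachability predicates and an arbitrary enumeration of the vertices (Theorem~\ref{thm:sieve} and Lemma~\ref{lem:reach}). Monadically definable decompositions are studied in \cite{BP16,BGP21,Sie26}. We cannot use such decompositions, because quantification over sets of output vertices is what we must eliminate. We borrow two tools: least minimum separations, as used for instance in \cite{GS16}, and the description of sets of small cut-rank by reachability, from low rank \MSO \cite{BPPSS25}.

\subsubsection{Outline of the paper}
Sections~\ref{sec:prel} and~\ref{sec:msosi} contain the definitions. Section~\ref{sec:trees} treats outputs that are trees, and Section~\ref{sec:sieves} constructs the decompositions. The characterization is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:ordered}. Two secondary proofs are in the Appendix.

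\section{Graphs, trees and clique-width}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$.

\paragraph{Graphs and logic}
A \emph{graph} is a nonempty, finite or countable structure over a finite signature of unary symbols (\emph{labels}) and binary symbols. It is \emph{ordered} if a distinguished symbol $<$ is a linear order. The logic \CMSO extends \MSO by the predicates ``$X$ is finite and $|X|$ is divisible by $p$''. These are \MSO definable in the presence of a linear order, since a set is finite iff all its nonempty subsets have a least and a greatest element. The \emph{$q$-type} of a graph is the set of \MSO sentences of quantifier rank at most $q$ that it satisfies.

\paragraph{Trees}
A \emph{tree of degree $d$} is a graph whose only binary relation is a partial order $\leq$ with a least element, in which the ancestors of each node form a finite chain. The children of a node carry distinct numbers from $[d]$, recorded by labels. Trees may be infinite. The numbers yield a definable linear order, so \CMSO and \MSO coincide on trees. We write $x\wedge y$ for the greatest common ancestor, and $[x,y]=\{z\mid x\leq z\leq y\}$.

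\paragraph{Cut-rank}
Let $G$ be a graph with vertex set $V$, and let $R_1,\dots,R_e$ list its binary relations and their converses. We write $R_i[X,Y]$ for the submatrix of $R_i$ with rows $X$ and columns $Y$, over the field $\mathbb F_2$. The \emph{cut-rank} of $X\subseteq V$ is
\[
\kappa(X)=\sum_{i=1}^e \rk R_i[X,V\setminus X]\ \in\ \nat\cup\{\infty\}.
\]
We have $\kappa(X)=\kappa(V\setminus X)$ and $\kappa(\{v\})\leq e$. Submodularity of matrix rank (see \cite{OS06}) gives
\[
\kappa(X\cap Y)+\kappa(X\cup Y)\leq\kappa(X)+\kappa(Y).
\]
In particular $X\cap Y$ and $X\setminus Y$ have cut-rank at most $\kappa(X)+\kappa(Y)$. The condition $\kappa(X)>j$ is witnessed by boundedly many vertices. Hence $\kappa(X)\leq j$ is first-order in $(G,X)$, and is preserved by pointwise limits of sets.

Two vertices $u,u'$ on the same side of $X$ are \emph{$X$-twins} if $R_i(u,v)\Leftrightarrow R_i(u',v)$ for all $i$ and all $v$ on the other side. Each side has at most $2^{\kappa(X)}$ twin classes.

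\paragraph{Clique-width}
A \emph{decomposition} of a finite nonempty set is a family of subsets obtained by repeatedly splitting it in two until singletons are reached. A graph has \emph{width at most $k$} if every finite induced subgraph $H$ has a decomposition whose members have cut-rank at most $k$ in $H$. A class of finite graphs has bounded width iff it has bounded clique-width \cite{OS06,KR13}. We therefore say that a graph, or a class of graphs, has \emph{bounded clique-width} when its width is bounded. For ordered graphs, the order counts as one of the relations.

\paragraph{Reachability and separation}
A \emph{reachability formula} is given by a quantifier-free formula $\psi(u,v,\bar z)$. It holds for $(x,y,\bar z)$ if there is a directed path from $x$ to $y$, possibly empty, along the relation $\psi(\cdot,\cdot,\bar z)$. The \emph{separation formula} $\sepa_j(\bar x;\bar y)$ says that some set $X$ with $\kappa(X)\leq j$ contains all of $\bar x$ and none of $\bar y$. Both are expressible in \MSO.

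\section{\MSO set interpretations and their limitations}\label{sec:msosi}

\subsubsection{Canonical set interpretations}

We fix one of three kinds of \emph{inputs} over a finite alphabet: nonempty finite words, $\omega$-words, or finite binary trees. In each case \MSO satisfiability is decidable. We regard a word as a tree with one branch, so that its subtrees are its suffixes.

An \emph{annotation} of an input maps its positions to a finite alphabet $\Lambda$ containing a blank symbol, with finitely many non-blank values. It amounts to a tuple of finite sets, so \MSO can quantify over annotations.

\begin{definition}
An \MSOSI $T$ consists of an alphabet $\Lambda$ and \MSO formulas over inputs: a sentence defining the domain, a formula selecting a set of annotations as vertices, and one formula for each output relation. For $w$ in the domain, $T(w)$ is the resulting graph, which we assume to be nonempty.
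\end{definition}

An \emph{automatic graph} is the output of an \MSOSI on the input $a^\omega$. We say that $T$ has bounded clique-width if the class of its outputs does.

A family of relations on annotations, one for each input in the domain, is \emph{regular} if a single \MSO formula over inputs defines it. A formula $\varphi(\bar x)$ over outputs is \emph{regular for $T$} if the relations that it defines in the graphs $T(w)$ form a regular family. By substitution, whatever is \FO definable from regular relations is effectively regular. Since a tuple of annotations is again an annotation, an \MSOSI followed by an \FO interpretation on tuples is an \MSOSI \cite{CL07}.

\begin{definition}
An \MSOSI $T$ is \emph{canonical} if every \CMSO formula $\varphi(x_1,\dots,x_n)$, $n\geq0$, is regular for $T$, and a formula over inputs witnessing this can be computed from $\varphi$. It is \emph{effectively regularity preserving} if this holds for \MSO sentences.
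\end{definition}

\begin{example}[Reachability]
On a word of length $n$, output the pairs $(i,j)$ of positions with $i\leq j$, with edges $(i,j)\to(i+1,j-1)$. Mark $(1,n)$, and label the pairs that carry equal letters. The outputs are disjoint unions of paths. All vertices reachable from $(1,n)$ are labelled iff the input is a palindrome. So bounded clique-width alone does not suffice.
\end{example}

\begin{example}[Effectiveness]
On $a^\omega$, output the sets of one or two positions, related by strict inclusion. This is a subdivided infinite clique, and its clique-width is unbounded. Its automorphism group has finitely many orbits on $n$-tuples, all of them regular. So every \CMSO formula is regular for it, and the word ``computed'' in the definition matters.
\end{example}

\subsubsection{Quantifying over tame sets}

A position $p$ of an input identifies the set of annotations with $A_p\times B_p$. Here $A_p$ consists of the annotations of the subtree at $p$, and $B_p$ of the annotations of the remaining positions.

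\begin{definition}
Let $A,B$ be sets. A function $F$ from $(A\times B)^n$ to a finite set is \emph{$r$-split} if there are colourings $\alpha:A^n\to[r]$ and $\beta:B^n\to[r]$ such that $F(\bar a,\bar b)$ depends only on $\alpha(\bar a)$ and $\beta(\bar b)$. Relations are treated as characteristic functions.

A set $Y$ of annotations is \emph{$K$-tame} if, for every position $p$, there are at most $K$ distinct \emph{residuals} $Y_a=\{b\in B_p\mid (a,b)\in Y\}$ with $a\in A_p$.
\end{definition}

A regular relation is $r$-split at all positions of all inputs, for a computable $r$. Indeed, take a nondeterministic automaton for it and colour each half by the set of states at the cut that are compatible with that half. A set that is $K$-split at all positions is $K$-tame.

The next lemma is a form of the Myhill--Nerode theorem with advice \cite{KRSZ12}. It allows \MSO over the input to quantify over tame \emph{sets} of annotations.

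\begin{lemma}\label{lem:codes}
Given $\Lambda$ and $K$, one can compute a finite set $\Gamma$ and an \MSO formula ``$x\in Y_\gamma$'', where the \emph{code} $\gamma$ ranges over all maps from positions to $\Gamma$, such that on every input, every $K$-tame set is of the form $Y_\gamma$.
\end{lemma}
\begin{proof}
A letter of $\Gamma$ consists of a table $\Lambda\times[K]^2\to[K]$ and a subset of $[K]$. Given $\gamma$ and $x$, assign state $1$ to missing children and to positions whose subtree is blank in $x$. Compute the states of the finitely many other positions bottom-up with the tables. Let $x\in Y_\gamma$ if the state of the root lies in the subset written at the root. This is \MSO definable.

Let $Y$ be $K$-tame. At each position, number the residuals so that the blank annotation gets $1$. The residual of $a\in A_p$ is unchanged if its restriction to the subtree of a child is replaced by one with the same residual. It is thus determined by the letter at $p$ and the residuals at the children, which gives the tables. At the root, the residual determines membership in $Y$.
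\end{proof}

\section{Set interpretations to trees}\label{sec:trees}

\begin{theorem}\label{thm:trees}
Every \MSOSI whose outputs are trees of degree $d$ is canonical. The translation of formulas is computable uniformly in the \MSOSI.
\end{theorem}

We first show that \MSO definable sets of nodes are tame, and then use this to evaluate fixed points.

\subsubsection{Trees in a product}

In this subsection we fix arbitrary sets $A,B$, a number $q$, and a tree of degree $d$ whose nodes belong to $A\times B$. We assume that its order and labels, taken to be false outside the tree, are $r$-split. By \emph{bounded} we mean bounded by a computable function of $r$, $q$, $d$ and the signature. By \emph{split} we mean $r'$-split for a bounded $r'$. We use two closure properties.
\begin{enumerate}[(i)]
\item A relation defined from split relations by a fixed \FO formula is split. For Boolean operations take products of colourings. For an existential quantifier, colour $\bar a$ by $\{\alpha(\bar a,a)\mid a\in A\}$, and likewise for $\bar b$.
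\item Suppose $F$ has boundedly many values, and $F(\bar a,\bar b)$ depends only on $\bar a$ and on a bounded colouring of $\bar b$. Then $F$ is split: colour $\bar a$ by the induced map from colours to values.
\end{enumerate}

The \emph{row} of $(a,b)$ is $\{a\}\times B$ and its \emph{column} is $A\times\{b\}$. Equality, being in the same row and being in the same column are split relations.

\begin{definition}
A \emph{staircase} is a sequence of nodes $x_1\leq\dots\leq x_m$ such that, for all $i<m$, the path $[x_{i+1},x_m]$ avoids both the row and the column of $x_i$.
\end{definition}

\begin{lemma}\label{lem:stair}
Staircases have bounded length.
\end{lemma}
\begin{proof}
Let $\alpha,\beta$ split the relation $\leq$, and let $x_i=(a_i,b_i)$ form a staircase. Colour each pair $i<j$ by
\[
\bigl(\alpha(a_i,a_j),\ \alpha(a_j,a_i),\ \beta(b_i,b_j),\ \beta(b_j,b_i)\bigr).
\]
If the staircase is long enough, Ramsey's theorem gives four indices all of whose pairs have the same colour. Rename them $1,2,3,4$. The path $[x_2,x_4]$ avoids the row and the column of $x_1$.

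Let $y=(a_3,b_1)$ and $z=(a_1,b_3)$. The pairs $(y,x_4)$ and $(z,x_4)$ have the same colours as $(x_1,x_4)$. So $y$ and $z$ are nodes and are ancestors of $x_4$. Since $y$ lies in the column of $x_1$, it is not in $[x_2,x_4]$, and therefore $y\leq x_2$. The pair $(y,x_2)$ has colours $\alpha(a_3,a_2)$ and $\beta(b_1,b_2)$. These equal $\alpha(a_2,a_1)$ and $\beta(b_2,b_3)$, the colours of $(x_2,z)$. Hence $x_2\leq z\leq x_4$. But $z$ lies in the row of $x_1$, a contradiction.
\end{proof}

For nodes $x<y$, the \emph{piece} $P(x,y)$ is the subtree at $x$ with the subtree at $y$ removed. The piece $P(x,x)$ is the whole subtree at $x$. The \emph{spine} of $P(x,y)$ is the set of its elements $z$ with $z<y$. Let $\tp(x,y)$ be the $q$-type of the piece, with its spine as an additional label.

\begin{lemma}\label{lem:cut}
For every split function $F(x,y,p)$ with values in $q$-types, there is a split function $F'(x,y,p)$ with the following property. For all nodes $x\leq y$ and $p$, if
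\[
F(x',y',p)=\tp(x',y')
\]
for all pieces $P(x',y')\subseteq P(x,y)$ that avoid the column of $p$, then $F'(x,y,p)=\tp(x,y)$. The same holds with rows in place of columns.
\end{lemma}
\begin{proof}
By symmetry we treat columns. Let $P=P(x,y)$. Let $Z$ consist of $x$, $y$ and the elements of $P$ in the column of $p$, and let $S=\{z\wedge z'\mid z,z'\in Z\}$. The set $S$ is closed under $\wedge$ and is included in $P\cup\{y\}$.

Let $s\in S\cap P$ and let $s'\notin S$ be a child of $s$. Let $n$ be the least element of $S$ in the subtree at $s'$, or $n=s'$ if that subtree misses $S$. The pieces $P(s',n)$ partition $P\setminus S$, so they avoid the column of $p$. We say that $P(s',n)$ \emph{hangs from} $s$.

The \emph{skeleton} is the structure on $S$ with the order, the labels, a mark on $y$ if $y\neq x$, and the relations ``$t$ is in the subtree of the $i$-th child of $s$''. A \emph{decoration} assigns a $q$-type to each pair $(s,i)$ from which a piece hangs. The \emph{true} decoration assigns the types of these pieces.

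The skeleton with its true decoration determines $\tp(x,y)$. To see this, let $z$ belong to a piece $Q=P(s',n)$ hanging from $s$. For $t\in S$ we have $t<z$ iff $t\leq s$. We have $z<t$ iff $z$ is on the spine of $Q$ and $n\leq t$. If $z'$ lies in another piece, hanging from $t$, then $z<z'$ iff $z<t$. These rules describe the order between different parts, and the spine of $P$. So, given an isomorphism of truly decorated skeletons, Duplicator wins the $q$-round \MSO game by following it on the skeletons and playing separately on corresponding pieces.

Now decorate the skeleton with the values $F(s',n,p)$. If the result is isomorphic to a truly decorated skeleton of some piece, let $F'(x,y,p)$ be the type of that piece. Otherwise let it be a fixed default. When $x\leq y$ fails, we take the skeleton to be empty. Then $F'$ has the stated property, and it depends only on the isomorphism type of the decorated skeleton. It remains to show that $F'$ is split.

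The relation $z\wedge z'=z''$ is split, with some colouring $\beta$ on $B^3$. Suppose $(a,b)\wedge(a',b')=(a'',c)$ and $\beta(b,b',c)=\beta(b,b',c')$. Then the same meet equals $(a'',c')$, so $c=c'$. Hence the meets of nodes from two given columns occupy boundedly many columns. Write $\bar a\in A^3$ and $\bar b\in B^3$ for the coordinates of $(x,y,p)$. Since $Z$ occupies the columns $\bar b$, there is a bounded list $c_1,\dots,c_m$ of distinct elements, depending only on $\bar b$, with
\[
S\subseteq A\times\{c_1,\dots,c_m\}\quad\text{for every }\bar a.
\]
By (i), the universe and the relations of the decorated skeleton, with $x,y,p$ as additional arguments, are split. Colour $\bar b$ by $m$ and by the colours that all these relations give to the tuples $(\bar b,c_i)$ and $(\bar b,c_i,c_j)$. If $\bar b$ and $\bar b'$ get the same colour, then for every $\bar a$ the map $(a,c_i)\mapsto(a,c'_i)$ is an isomorphism between the two decorated skeletons. By (ii), $F'$ is split.
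\end{proof}

\begin{proposition}\label{prop:product}
Some split function agrees with $\tp(x,y)$ for all $x\leq y$.
\end{proposition}
\begin{proof}
The \emph{height} of a piece is the largest length of a staircase in it. Suppose a piece $Q\subseteq P(x,y)$ avoids the row and the column of $x$. A staircase in $Q$ can be prefixed with $x$, because $Q$ contains the path between any two of its comparable nodes. So $Q$ has smaller height than $P(x,y)$.

We construct split functions $F_h$ that agree with $\tp$ on pieces of height at most $h$. No piece has height $0$, so $F_0$ can be constant. Given $F_h$, regard it as a function of $(x,y,p)$. Apply the row version of Lemma~\ref{lem:cut} to get $F'$, then the column version to $F'$ to get $F''$, and set
\[
F_{h+1}(x,y)=F''(x,y,x).
\]
Let $P(x,y)$ have height at most $h+1$, and let $p=x$. Then $F_h$ is correct on its subpieces that avoid both the row and the column of $p$. Hence $F'$ is correct on those that avoid the column, and so $F''$ is correct on $P(x,y)$. By Lemma~\ref{lem:stair}, a bounded number of steps covers all pieces.
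\end{proof}

\begin{corollary}\label{cor:tame}
Given an \MSOSI $T$ to trees of degree $d$ and an \MSO formula $\varphi(x)$, one can compute $K$ such that $\varphi$ defines a $K$-tame set in every output.
\end{corollary}
\begin{proof}
Let $q$ be the quantifier rank of $\varphi$ plus two, and let $o$ be the root of the output. The truth of $\varphi(x)$ depends only on $\tp(o,x)$, on $\tp(x,x)$ and on whether $x=o$. Apply Proposition~\ref{prop:product} and (i) to $A_p\times B_p$, for each position $p$ of each input. The bounds depend on neither the input nor $p$.
\end{proof}

\subsubsection{Evaluating fixed points}

We use the modal $\mu$-calculus, with one modality for each child number. On trees of degree $d$, every \MSO sentence is effectively equivalent to a $\mu$-calculus sentence evaluated at the root \cite{Rab69,Niw88,EJ91}. Conversely, $\mu$-calculus formulas translate into \MSO.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
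We show by induction on a $\mu$-calculus formula $\theta$, whose free variables are regarded as labels, that $\theta$ is effectively regular for every \MSOSI $T$ to trees of degree $d$. Boolean connectives and modalities are first-order.

Consider $\mu Y.\theta$. By Corollary~\ref{cor:tame} we can compute $K$ such that this least fixed point is $K$-tame in every output. Let $T'$ be the \MSOSI that reads an input $w$ together with a code $\gamma$ from Lemma~\ref{lem:codes}, and outputs $T(w)$ with the additional label $Y$ on the nodes in $Y_\gamma$. By induction $\theta$ is effectively regular for $T'$. So we can say in \MSO that $\gamma$ codes a fixed point of $\theta$. The least fixed point has a code, and it is included in all fixed points. Hence a node satisfies $\mu Y.\theta$ iff it belongs to all coded fixed points, and this is an \MSO formula over $w$. Dually, a node satisfies $\nu Y.\theta$ iff it belongs to some coded fixed point.

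This settles \MSO sentences, and therefore \CMSO sentences. For a formula $\varphi(x_1,\dots,x_n)$, make the annotations $x_i$ part of the input and mark these nodes by new labels.
\end{proof}

\section{Sieves}\label{sec:sieves}

\subsubsection{Definition of sieves}

Let $G$ be a graph with vertex set $V$. An \emph{enumeration} is a linear order $\prec$ on $V$ that is finite or of type $\omega$. It is not a relation of $G$ and plays no role in $\kappa$. A sieve removes the vertices in this order, while refining a partition of those that remain.

\begin{definition}
A \emph{sieve of width $m$} gives, for each $t\in V$, an equivalence relation $\sim_t$ on $\{v\mid t\preceq v\}$ such that:
\begin{enumerate}
\item $\sim_t$ has a single class when $t$ is the first vertex;
\item if $t'$ is the successor of $t$, then ${\sim_{t'}}\subseteq{\sim_t}$, and each class of $\sim_t$ includes at most $m$ classes of $\sim_{t'}$;
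\item every class has cut-rank at most $m$ in $G$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sieve}
For every signature and every $k$ there are a number $m$ and a formula $\sigma(t,x,y)$, first-order in $\prec$ and finitely many separation formulas, that defines a sieve of width $m$ in every enumerated graph of width at most $k$.
\end{theorem}

We now fix such a graph. The sieve will keep two vertices together until a least minimum cut between removed vertices tells them apart.

\subsubsection{Least minimum cuts}

For disjoint finite $A,B\subseteq V$, let
\[
c(A,B)=\min\{\kappa(X)\mid A\subseteq X\subseteq V\setminus B\}.
\]
This number is finite, symmetric in $A,B$, and monotone in both. A set attaining it is a \emph{minimizer}. By submodularity, minimizers are closed under finite unions and intersections. As $V$ is countable, the intersection of all minimizers is a pointwise limit of minimizers. So there is a least minimizer $M(A,B)$.

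For finite $Z\subseteq V$, let
\[
\MM(Z)=\{M(A,B)\mid A,B\subseteq Z\text{ disjoint},\ c(A,B)\leq k\}.
\]
A \emph{cell of $Z$} is a class of the equivalence relation on $V\setminus Z$ of belonging to the same members of $\MM(Z)$.

\begin{lemma}\label{lem:cover}
Every cell $C$ of $Z$ is included in a set $X$ with $X\cap Z=\emptyset$ and $\kappa(X)\leq 3k+e$.
\end{lemma}
\begin{proof}
If $Z=\emptyset$, take $X=V$. Otherwise, we claim that $Z$ has a decomposition all of whose members $Y$ satisfy $c(Y,Z\setminus Y)\leq k$. Let $Z\subseteq W_1\subseteq W_2\subseteq\cdots$ be finite sets with union $V$. Each induced subgraph $G[W_n]$ has a decomposition with cut-ranks at most $k$, whose nonempty traces on $Z$ form a decomposition of $Z$. One decomposition of $Z$ arises for infinitely many $n$. Each of its members $Y$ is then, for these $n$, the trace of a set of cut-rank at most $k$ in $G[W_n]$. A subsequence of these sets converges pointwise to a set with trace $Y$ and cut-rank at most $k$ in $G$. This proves the claim.

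Let $M_Z=V$, and let $M_Y=M(Y,Z\setminus Y)$ for the other members $Y$. Then $M_Y\cap Z=Y$, and each $M_Y$ either includes $C$ or is disjoint from it. Take a minimal member $Y$ with $C\subseteq M_Y$. If $Y$ is a singleton, let $X=M_Y\setminus Y$. If $Y$ is split into $Y_1$ and $Y_2$, let $X=M_Y\setminus(M_{Y_1}\cup M_{Y_2})$.
\end{proof}

The family $\MM(Z)$ can be very large. The key fact is that it cuts such a set $X$ in only boundedly many ways.

\begin{lemma}\label{lem:traces}
If $X\cap Z=\emptyset$ and $\kappa(X)\leq\ell$, then the number of sets $M\cap X$ with $M\in\MM(Z)$ is at most
\[
N(\ell)=(k+1)^e\cdot 2^{2^{\ell+k+1}}.
\]
\end{lemma}
\begin{proof}
Let $M\in\MM(Z)$, and let $r_i$ be the rank of $R_i[M,V\setminus M]$. Factorizing these matrices gives maps $\pi_i:V\to\mathbb F_2^{r_i}$ with
\begin{equation}\label{eq:fact}
R_i(u,v)=\langle\pi_i(u),\pi_i(v)\rangle\quad\text{for }u\in M,\ v\notin M.
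\end{equation}
Write $\pi=(\pi_1,\dots,\pi_e)$. The \emph{profile} of $M$ consists of $(r_1,\dots,r_e)$ and the set of all triples
\[
(\text{$X$-twin class of $v$},\ \text{whether $v\in M$},\ \pi(v)),\quad v\notin X.
\]
There are at most $N(\ell)$ profiles. Suppose that $M$ and $M'=M(A',B')$, with maps $\pi$ and $\pi'$, have the same profile. We show that $M\cap X=M'\cap X$.

Let $M''=(M\cap X)\cup(M'\setminus X)$, and let $\pi''$ be $\pi$ on $X$ and $\pi'$ outside $X$. Then \eqref{eq:fact} holds for $M''$ and $\pi''$. This is clear when $u,v$ are on the same side of $X$. Suppose $u\in M\cap X$ and $v\notin M'\cup X$. The profiles agree, so $v$ has an $X$-twin $v_0\notin M$ with $\pi(v_0)=\pi'(v)$, and
\[
R_i(u,v)=R_i(u,v_0)=\langle\pi_i(u),\pi'_i(v)\rangle.
\]
In the remaining case $u\in M'\setminus X$ and $v\in X\setminus M$, and we replace $u$ by an $X$-twin $u_0\in M$ in the same way.

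Hence $\kappa(M'')\leq\sum_i r_i=\kappa(M')$. Moreover $M''$ agrees with $M'$ on $Z$, so it is a minimizer for $(A',B')$. As $M'$ is the least one, $M'\cap X\subseteq M\cap X$. The converse inclusion follows by symmetry.
\end{proof}

Finally, the cells can be defined using sets $A,B$ of bounded size.

\begin{lemma}\label{lem:short}
Let $v,v'\notin Z$. If some member of $\MM(Z)$ contains $v$ but not $v'$, then so does a member $M(A',B')$ with $A',B'\subseteq Z$ of size at most $2k+1$.
\end{lemma}
\begin{proof}
We first show that if $c(A,B)\geq j$, then $c(A_0,B_0)\geq j$ for some $A_0\subseteq A$ and $B_0\subseteq B$ of size at most $j$. Start with $A_0=\emptyset$. While $c(A_0,B)<j$, adding some $a\in A$ to $A_0$ increases this number. Otherwise every $a\in A$ would lie in a minimizer for $(A_0,B)$, and the union of these would give $c(A,B)<j$. So at most $j$ additions are needed. Then shrink $B$ in the same way.

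Let $M(A,B)\in\MM(Z)$ contain $v$ but not $v'$, and let $j=c(A,B)\leq k$. All minimizers contain $v$, so $c(A,B\cup\{v\})\geq j+1$. Apply the previous paragraph to both pairs and take unions. We get $A'\subseteq A$ and $B'\subseteq B$ of size at most $2j+1$ with
\[
c(A',B')=j\quad\text{and}\quad c(A',B'\cup\{v\})\geq j+1.
\]
Thus $v\in M(A',B')$. Also $M(A,B)$ is a minimizer for $(A',B')$, so $v'\notin M(A',B')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Let $Z_t=\{z\mid z\prec t\}$, and let the classes of $\sim_t$ be the cells of $Z_t$. There is initially one cell, since $\MM(\emptyset)=\{\emptyset\}$. The relations decrease because $\MM$ is monotone.

Let $N=N(3k+2e)$. Let $C$ be a cell of $Z_t$, and take $X\supseteq C$ from Lemma~\ref{lem:cover}. By Lemma~\ref{lem:traces}, $C$ is the intersection of $X$ with at most $N$ members of $\MM(Z_t)$ or their complements. Hence $\kappa(C)\leq 3k+e+Nk$. The set $X\setminus\{t\}$ avoids $Z_t\cup\{t\}$ and has cut-rank at most $3k+2e$. By Lemma~\ref{lem:traces} again, it meets at most $2^N$ cells of $Z_t\cup\{t\}$. So we have a sieve of width $\max(3k+e+Nk,\,2^N)$.

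For $A,B$ of bounded size and $j\leq k$, separation formulas express $c(A,B)=j$. In that case $v\in M(A,B)$ iff $\sepa_j(A;B,v)$ fails. Lemma~\ref{lem:short} therefore gives the formula $\sigma$.
\end{proof}

\subsubsection{From sieves to trees}

\begin{lemma}\label{lem:sievetree}
For each signature and each $m$, one can compute an \FO interpretation on pairs that maps every enumerated graph $G$ with a sieve of width $m$ to a tree of degree $m$, with the following property. The pairs $(v,v)$ for $v\in V$ are nodes, and fixed, computable \MSO formulas over the tree define this copy of $G$.
\end{lemma}
\begin{proof}
The nodes are the pairs $(t,C)$ with $C$ a class of $\sim_t$, represented by $(t,\min C)$. Let $(t,C)\leq(t',C')$ iff $t\preceq t'$ and $C\supseteq C'$. This is a tree of degree $m$, where children are numbered according to their least elements. The pair $(v,v)$ represents the node $(v,C)$ with $v\in C$.

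The \emph{parts} of $(t,C)$ are the classes of its children, together with $\{t\}$ if $t\in C$. They partition $C$. For each class or part $D$, number the boundedly many $D$-twin classes inside $D$ according to their least elements. The label of $(t,C)$ records:
\begin{itemize}
\item whether $t\in C$, and if so the labels and loops of $t$;
\item for each twin class of each part, the number of the twin class of $C$ that includes it;
\item for any two twin classes of distinct parts, which relations hold between them.
\end{itemize}
The second item makes sense because twins for a part are twins for $C$. The third does not depend on representatives, because the parts are disjoint. All this is first-order definable.

Let $u\neq v$ be vertices, and let $(t,C)$ be the greatest common ancestor of their nodes. Then $u$ and $v$ lie in distinct parts of $(t,C)$. Their twin classes in these parts are computed by a finite automaton that reads the labels along the two paths towards $(t,C)$. The label of $(t,C)$ then gives the relations between $u$ and $v$. This is expressible in \MSO.
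\end{proof}

\section{Clique-width and reachability characterize canonical set interpretations}\label{sec:main}

\subsubsection{Reachability defines separation}

The next lemma adapts to our setting the link between cut-rank and reachability from \cite{BPPSS25}.

\begin{lemma}\label{lem:reach}
Every separation formula is first-order definable from reachability formulas.
\end{lemma}
\begin{proof}
Call \emph{basis} a choice of tuples $\bar p_i,\bar q_i$, for $i\in[e]$, such that each $R_i[\bar p_i,\bar q_i]$ is an invertible square matrix, possibly empty, and $\sum_i|\bar p_i|\leq j$. Let $\psi(u,v,\bar p,\bar q)$ be the quantifier-free formula saying that
\[
\det R_i[\bar p_iu,\bar q_iv]\neq0\quad\text{for some }i.
\]
A matrix has the same rank as a given invertible submatrix iff all the determinants obtained by bordering it with one row and one column vanish. So $\kappa(X)\leq j$ iff, for some basis, $X$ contains $\bar p$, avoids $\bar q$ and is closed under $\psi$-edges. Hence $\sepa_j(\bar x;\bar y)$ holds iff, for some basis, no $\psi$-path leads from an element of $\bar x\bar p$ to an element of $\bar y\bar q$.
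\end{proof}

\subsubsection{Bounded clique-width is necessary}

Courcelle and Oum \cite{CO07} proved that a class of finite undirected graphs has bounded rank-width if its satisfiability problem for \MSO with the even cardinality predicate is decidable. We transfer this to our signatures.

\begin{lemma}\label{lem:necessary}
If one can decide whether a given \CMSO sentence holds in some output of $T$, then $T$ has bounded clique-width.
\end{lemma}
\begin{proof}
For a finite induced subgraph $H$ of an output, let $\hat H$ be the following undirected graph. Each vertex $v$ of $H$ is kept, and is made adjacent to new vertices $v_i^+$ and $v_i^-$, for $i\in[e]$. The only other edges join $u_i^+$ and $v_i^-$ when $R_i(u,v)$. A \CMSO sentence about $\hat H$ translates into one about $H$, and \CMSO can quantify over finite induced subgraphs. So satisfiability over the graphs $\hat H$ is decidable, and they have rank-width at most some $k$.

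Let $\hat X$ be a cut of rank at most $k$ in $\hat H$, and let $X$ be its trace on $H$. At most $k$ vertices $u\in X$ have $u_i^+\notin\hat X$, since they yield an identity submatrix. Likewise at most $k$ vertices $v\notin X$ have $v_i^-\in\hat X$. After deleting these rows and columns, the matrix of $R_i$ across $X$ is a submatrix of the matrix of $\hat H$ across $\hat X$. So $\kappa(X)\leq3ek$, and a decomposition of $\hat H$ induces one of bounded width for $H$.
\end{proof}

\subsubsection{The characterization}

The outputs of every \MSOSI have a regular enumeration. List the input positions in preorder, order $\Lambda$ with the blank first, and compare two annotations at the last position where they differ. Every annotation then has finitely many predecessors. Sieves below refer to this enumeration.

We say that $T$ \emph{factors through trees} if there are an \MSOSI $S$ with the same domain to trees of some degree $d$, a regular injection from the vertices of $T(w)$ to the nodes of $S(w)$, and \MSO formulas that define the resulting copy of $T(w)$ in $S(w)$, for all $w$.

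\begin{theorem}[Characterizations of canonical \MSOSI]\label{thm:main}
For an \MSOSI $T$ from finite words, $\omega$-words or finite trees to graphs, the following are equivalent:
\begin{enumerate}[$(1)$]
\item $T$ is canonical.
\item $T$ has bounded clique-width, and all reachability formulas are regular for $T$.
\item $T$ has bounded clique-width, and all separation formulas are regular for $T$.
\item For some $m$, a regular ternary relation is a sieve of width $m$ in every output of $T$.
\item $T$ factors through trees.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemma~\ref{lem:necessary}, as \MSO satisfiability over inputs is decidable. Since regular relations are closed under first-order definitions, we have
\[
(2)\xrightarrow{\text{Lem.~\ref{lem:reach}}}(3)\xrightarrow{\text{Thm.~\ref{thm:sieve}}}(4)\xrightarrow{\text{Lem.~\ref{lem:sievetree}}}(5).
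\]
For $(5)\Rightarrow(1)$, translate a \CMSO formula about $T(w)$ into one about $S(w)$ by substitution, apply Theorem~\ref{thm:trees}, and compose with the regular injection.
\end{proof}

Conditions $(2)$ and $(3)$ ask for no effectiveness. In fact an algorithm needs neither the width nor automata for reachability.

\begin{corollary}\label{cor:uniform}
The canonical \MSOSI form a recursively enumerable set. A single algorithm, given a canonical $T$ and a \CMSO formula, computes the corresponding formula over inputs.
\end{corollary}
\begin{proof}
Being a sieve of width $m$ is a first-order property. So one can decide whether a given $m$ and a given \MSO formula witness $(4)$. Search for such a pair. The steps $(4)\Rightarrow(5)\Rightarrow(1)$ are uniformly effective.
\end{proof}

\section{Ordered outputs and outputs of bounded tree-width}\label{sec:ordered}

\subsubsection{Ordered outputs}

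In an ordered output, every set of small cut-rank is tame. This is the only use that we make of the order.

\begin{lemma}\label{lem:ordered}
If the outputs of $T$ are ordered, then all separation formulas are regular for $T$.
\end{lemma}
\begin{proof}
Let the reflexive order of the outputs be $r$-split at all positions. Each set $\{z\mid z\leq x\}$ is then $r$-tame. Having $r+1$ distinct residuals is witnessed by finitely many annotations, so $r$-tameness is preserved by pointwise limits. Hence every initial segment of an output is $r$-tame, whether or not it has a greatest element.

Let $\kappa(X)\leq j$. There is no sequence $x_1<y_1<\dots<x_{j+1}<y_{j+1}$ with $x_i\in X$ and $y_i\notin X$, since it would give an invertible triangular submatrix of size $j+1$. So $X$ and its complement divide the output into at most $2j+2$ intervals. The residuals of $X$ are determined by those of the corresponding initial segments, and $X$ is $r^{2j+2}$-tame.

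By Lemma~\ref{lem:codes}, the set quantifier in $\sepa_j$ can thus be replaced by a quantifier over codes. The rest of that formula is first-order.
\end{proof}

\begin{theorem}[Dichotomy for ordered outputs]\label{thm:ordered}
For an \MSOSI $T$ from finite words, $\omega$-words or finite trees to ordered graphs, the following are equivalent:
\begin{enumerate}[$(1)$]
\item $T$ is canonical.
\item $T$ is effectively regularity preserving.
\item The class of outputs of $T$ has a decidable \MSO theory.
\item $T$ has bounded clique-width.
\end{enumerate}
In particular, an ordered automatic graph has a decidable \MSO theory iff it has bounded clique-width, and then all its automatic presentations are canonical.
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. On ordered graphs \CMSO translates into \MSO, so Lemma~\ref{lem:necessary} gives $(3)\Rightarrow(4)$. Lemma~\ref{lem:ordered} and Theorem~\ref{thm:main} give $(4)\Rightarrow(1)$.
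\end{proof}

\begin{example}[Linear orders]
Labelled linear orders have width at most $2$: split off one last element at a time. So every automatic linear order with regular labels has a decidable \MSO theory, whatever its order type. For finite words and $\omega$-words we recover the two conjectures settled in \cite{CLO26}.
\end{example}

\begin{example}[Flip and doubling]
For $n>0$, let $\mathsf{flip}(n)$ be $n$ minus the largest power of two dividing $n$. The graphs $(\nat,<,\mathsf{flip})$ and $(\nat,<,n\mapsto2n)$ are automatic in base two. The intervals $(\mathsf{flip}(n),n]$ are nested or disjoint. So the edges of $\mathsf{flip}$ and of the successor form an outerplanar graph, in which $<$ is \MSO definable, and the clique-width is bounded. The decidability result of Monti and Peron \cite{MP00} for the first graph, and Robinson's undecidability result \cite{Rob58} for the second, lie on the two sides of the dichotomy.
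\end{example}

By Corollary~\ref{cor:uniform}, the decidable side of the dichotomy is recursively enumerable. This cannot be improved (see the Appendix).

\begin{proposition}\label{prop:undec}
It is undecidable whether a given ordered automatic graph has a decidable \MSO theory. This holds even if the order has type $\omega$ and the only other relation is a partial function.
\end{proposition}

\subsubsection{Outputs of bounded tree-width}

Two distinct vertices are \emph{adjacent} if some relation holds between them, and tree-width refers to the finite subgraphs of this undirected graph. Let $\conn_n(x,y,z_1,\dots,z_n)$ say that some undirected path from $x$ to $y$ avoids all the $z_i$. The following is derived from Theorem~\ref{thm:main} in the Appendix.

\begin{corollary}\label{cor:tw}
An \MSOSI whose outputs have bounded tree-width is canonical iff all formulas $\conn_n$ are regular for it. In particular, an automatic graph of bounded tree-width in which the relations $\conn_n$ are regular has a decidable \MSO theory.
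\end{corollary}

\section{Discussion}

We have shown that an \MSOSI can fail to be canonical for only two reasons: unbounded clique-width and non-regular reachability. When neither occurs, the outputs are \MSO interpretable in trees whose ancestor order is regular.

\subsubsection{Open questions on \MSOSI}
Our results do not address the equivalence problem raised in \cite{FLR25}. Also, for unordered automatic graphs, Theorem~\ref{thm:main} characterizes canonical presentations and not decidability of the \MSO theory. It would be interesting to know which such graphs admit some canonical presentation.

\subsubsection{Possible extensions}
Theorem~\ref{thm:main} does not cover infinite input trees, and hence does not cover tree-automatic graphs, because our sieves need a regular enumeration of the vertices. It does not cover relations of higher arity either, since we rely on submodularity of the cut-rank and on \cite{CO07}. We leave both extensions open.

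\appendices

\section{Omitted proofs of Section~\ref{sec:ordered}}

We use three standard facts on finite graphs \cite{CE12}: bounded tree-width implies bounded clique-width, \MSO transductions preserve bounded clique-width, and square grids have unbounded clique-width.

\subsubsection{Proof of Proposition~\ref{prop:undec}}

\begin{proof}
Hooper \cite{Hoo66} showed that it is undecidable whether a deterministic Turing machine is \emph{immortal}, that is, runs forever from some configuration with arbitrary tape content. Call a machine \emph{confined} if, for some $c$ and from every configuration, its head stays within distance $c$ of its starting cell. A machine that is not confined has arbitrarily long runs, so it is immortal by compactness. For a confined machine one can find $c$ by search, and then decide immortality by inspecting finitely many configurations. Hence confinement is undecidable.

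Let the machine have states $Q$ and tape alphabet $\Delta$, with $|\Delta|\geq2$. Let $G$ have vertex set $\Delta^*Q\Delta^*$, ordered by length and then lexicographically, with an edge for each step of the machine that preserves the length. This graph is automatic. By Theorem~\ref{thm:ordered}, it suffices to show that it has bounded clique-width iff the machine is confined.

Suppose it is not confined. For every $n$ there is a path $x_1\to\dots\to x_{n+1}$ of distinct words of equal length. Take $z_1<\dots<z_n$ in $\Delta^n$, and consider the subgraph induced by the words $x_iz_j$ with $i,j\leq n$. Its edges are $x_iz_j\to x_{i+1}z_j$, and $x_iz_{j+1}$ is the successor of $x_iz_j$ in its order. Once the vertices with $j=n$ are marked, the $n\times n$ grid is definable. So the clique-width is unbounded.

Suppose it is confined with bound $c$, and let $D=3c+2$. The \emph{window} of a vertex consists of the letters within distance $D$ of its state. Consider the connected components of the step relation. Two vertices of one component have a common descendant, so they agree outside the window of either. It follows that components have bounded size. It also follows that the least vertex $\rho(x)$ of the component of $x$ is obtained by rewriting the window of $x$, in a way that depends only on this window.

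Fix a length $n$. For a word $u$, let $X_u$ be the set of vertices $x$ of length $n$ such that $u$ is a prefix of $\rho(x)$. No step enters or leaves $X_u$. Membership of $x$ in $X_u$ depends only on its first $|u|+2D$ letters. Moreover, a member of $X_u$ agrees with $u$ except within distance $D$ of the state in $u$ or, if $u$ has no state, in the last $D$ positions of $u$. So boundedly many such prefixes occur, $X_u$ is a union of boundedly many intervals, and $\kappa(X_u)$ is bounded.

For $|u|<n$, the set $X_u$ is the disjoint union of the boundedly many sets $X_{ua}$. For $|u|=n$ it has bounded size. This gives a decomposition of the vertices of length $n$ with bounded cut-ranks in $G$. The sets of all vertices of length at most $n$ have bounded cut-rank as well, so $G$ has bounded width.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:tw}}

\begin{proof}
The condition is necessary because $\conn_n$ is an \MSO formula. Conversely, for an output $G$, let $G^\circ$ have as vertices the pairs $(u,v)$ of equal or adjacent vertices, labelled by their atomic type in $G$. It has two equivalence relations: having the same first component, and having the same set of components. These graphs are the outputs of an \MSOSI $T^\circ$. The graph $G$ is first-order definable in $G^\circ$ on the pairs $(v,v)$, so it suffices to check condition $(3)$ of Theorem~\ref{thm:main} for $T^\circ$.

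Let $I$ be the undirected graph whose vertices are the classes of the two relations, with one edge for each vertex of $G^\circ$, joining its two classes. It is obtained from the adjacency graph of $G$ by subdividing each edge and attaching a pendant vertex to each original vertex. So it has bounded tree-width. Up to labels, which do not affect the width, finite induced subgraphs of $G^\circ$ are obtained by an \MSO transduction from incidence graphs of finite subgraphs of $I$. Hence $T^\circ$ has bounded clique-width.

In $G^\circ$, the cut-rank of $X$ is twice the number of classes that meet both $X$ and its complement. Therefore $\sepa_j(\bar x;\bar y)$ holds iff there is a set $F$ of at most $j/2$ vertices of $I$ such that, for all $x$ in $\bar x$ and $y$ in $\bar y$, we have $x\neq y$ and no path of $I-F$ joins an end of $x$ to an end of $y$.

Let $W$ be the bounded set of vertices of $G$ needed to name the members of $F$ and these two ends. Cutting a simple path at its vertices in $W$ leaves boundedly many segments. Each segment either stays within one subdivided or pendant edge, or joins two vertices of $W$ through a single component of $G-W$. So the existence of the path is first-order definable from the relations $\conn_n$ of $G$. Thus separation formulas are regular for $T^\circ$.
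\end{proof}

\end{document}
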